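\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=2cm,bottom=2cm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,titlesec}
\usepackage[superscript]{cite}
\titleformat{\section}{\large\bfseries\sffamily}{}{0em}{}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\title{\Large\bfseries\sffamily Classifying the modifications that quantum
superposition experiments test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Superposition experiments are ranked by how strongly they exclude
modifications of quantum mechanics that obey four symmetry and consistency
requirements. These have been thought to single out one family, with a
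decoherence rate quadratic in the mass. Here the requirements are stated exactly
and all their solutions are found. They are random potentials with L\'evy
statistics, and the known family is the Gaussian case. The quadratic extrapolation
of an interference bound holds for all of them towards heavier objects, but fails
towards lighter ones, with sharp constants in both directions.}

\section{Introduction}

An interferometer shows that one particular object stays coherent for a certain
time. To compare it with a different experiment, one needs to know how a possible
breakdown of quantum mechanics would scale from one object to another. Arndt and
Hornberger\cite{AH} base this comparison on the macroscopicity $\mu$ of Nimmrichter
and Hornberger\cite{NH}. Its appeal is generality. The modifications being tested
are meant to follow from symmetry and consistency alone, and an experiment is
counted as equivalent to keeping an electron coherent for $10^\mu$ seconds.

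But do these requirements determine the modification? The original derivation
takes the Lindblad operators to be sums of one-particle terms. It produces a family
of solutions without showing that there are no others.

We remove this ansatz. Two of the four requirements already force any modification
to act as classical noise, which rules out friction (Theorem~\ref{t:noise}). All
four together lead to a complete classification (Theorem~\ref{t:class}). From it we
derive the possible mass laws and the sharp consequences of an interference
experiment (Theorem~\ref{t:extra}). We also obtain a sharp bound on the decoherence
of any superposition in terms of spontaneous heating (Theorem~\ref{t:heat}).

\section{State of the art}

\emph{Minimal macrorealist modifications}\cite{NH} are most easily written in the
position representation. For two configurations $X=(x_1,\dots,x_N)$ and
$Y=(y_1,\dots,y_N)$ of particles with masses $m_n$, let
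\[
\Delta_{XY}=\sum_n m_n(\delta_{x_n}-\delta_{y_n})
\]
be the difference of the mass distributions, and $\tilde\Delta$ its Fourier
transform. The coherence between $X$ and $Y$ decays at the rate
\begin{equation}\label{e:NH}
\Gamma(\Delta)=\frac{1}{2\tau_e m_e^2}\int g_e(dk)\,|\tilde\Delta(k)|^2 ,
\end{equation}
where $m_e$ is the electron mass and $g_e$ is an isotropic probability distribution.
A Gaussian $g_e$ gives continuous spontaneous localization\cite{GPR} (CSL). The
original family also allows small random position shifts, which are negligible in
matter-wave interferometry\cite{S20}.

The macroscopicity is the decimal logarithm of the largest excluded $\tau_e$ in
seconds. If a point particle of mass $m$ is seen to decohere at a rate of at most
$\gamma$, then
\begin{equation}\label{e:mu}
10^\mu\,{\rm s}=(m/m_e)^2/\gamma .
\end{equation}
The later Bayesian formulation\cite{S19,S20} uses the same family. So does the
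record value $\mu=15.5$ reported for sodium clusters\cite{Ped}.

\emph{Structure theorems} cover parts of the problem. Holevo classified the
Galilean covariant semigroups of a single particle\cite{Hol}, and Vacchini related
them to L\'evy processes of momentum kicks\cite{Vac}. Neither result connects
different masses or particle numbers. Gasbarri, Toro\v{s} and Bassi allowed for
memory and dissipation, but assumed Gaussian maps\cite{GTB}. Donadi, Ferialdi and
Bassi proved that translation covariant collapse causes momentum
diffusion\cite{DFB}.

\emph{Other mass laws} occur in specific models. The Ghirardi--Rimini--Weber (GRW)
model\cite{GRW} amplifies linearly but does not preserve exchange symmetry.
Tumulka's version for identical particles\cite{Tum} and the power-law models of
Piccione and Bassi\cite{PB} preserve it, at the price that a particle's decoherence
depends on nearby matter. L\'evy noise has also been used for collapse in the energy
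basis\cite{BH}. None of these works determines the solutions of the requirements
in Box~1.

\begin{framed}
\noindent{\bfseries\sffamily Box 1---Admissible modifications}\small

\medskip\noindent
A modification assigns to each list of masses $(m_1,\dots,m_N)$ a semigroup $\Phi_t$
of channels (completely positive, trace-preserving maps) on the states of
$L^2(\R^{3N})$. It describes the added dynamics with the Hamiltonian switched off.
It depends on the particles only through their masses, and not on their numbering or
internal states. Masses are positive rational multiples of $m_e$. Limits of states
refer to expectation values of bounded operators.

For one particle we assume $\Phi_t\rho\to\rho$ as $t\to0$, and also as $m\to0$ at
fixed $t$, so that the effect fades for vanishing mass. A modification is
\emph{admissible} if it meets the following exact versions of the requirements of
Ref.~\citen{NH}.
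\begin{itemize}
\item[(i)] \emph{Galilean covariance.} $\Phi_t$ commutes with translations,
rotations and boosts.
\item[(ii)] \emph{Exchange symmetry.} A state supported on the symmetric, or on the
antisymmetric, subspace of two equal-mass particles remains so.
\item[(iii)] \emph{Innocent bystanders.}
$\tr_B\Phi^{AB}_t(\rho\otimes\sigma)=\Phi_t^A\rho$ for any two groups of particles.
\item[(iv)] \emph{Scale invariance.} Give two particles of masses $m,m'$ the
relative wave function $\epsilon^{-3/2}\zeta(r/\epsilon)$. Let $\rho$ be the state of
their centre of mass and of all other particles. As $\epsilon\to0$, their separation
at time $t$ tends to zero in probability. The state of the remaining variables tends
to $\Phi_t\rho$, computed with the pair replaced by one particle of mass $m+m'$.
\end{itemize}
The family \eqref{e:NH} is admissible. With position shifts it meets (iv) only
approximately, because shifting one constituent breaks up a sufficiently small
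compound.
\end{framed}

\section{Which modifications are possible?}

\emph{Exchange symmetry and the bystander condition} are restrictive by themselves.
The first result needs no covariance, semigroup property or scale invariance, so it
also covers memory and position shifts.

We use the quantum de Finetti theorem\cite{HM}. It states that permutation-invariant
density operators on $\mathcal K^{\otimes n}$, with $\mathcal K$ separable, that are
compatible under partial traces for all $n$ equal $\E[\chi^{\otimes n}]$ for one
random density operator $\chi$. Its application to channels is due to Fuchs, Schack
and Scudo\cite{FSS}. The additional observation here is that exchange symmetry makes
$\chi$ pure.

\begin{theorem}\label{t:noise}
Fix a time and a finite set of masses. The channels for all lists drawn from this
set satisfy {\rm(ii)} and {\rm(iii)} if and only if there are jointly random
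isometries $V_m$ of $L^2(\R^3)$ such that, for every list,
\begin{equation}\label{e:iso}
\Phi\rho=\E\,[V\rho V^\dagger],\qquad V=V_{m_1}\otimes\dots\otimes V_{m_N}.
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency is immediate. For necessity, note that (iii) extends to correlated
states by linearity and continuity. By (ii), every Kraus operator preserves both
eigenspaces of the swap of two equal-mass particles, and so commutes with it.

Let a cell consist of one particle of each mass. Entangle every particle with its
own inert reference system in the state
$|\omega\rangle=\sum_j\sqrt{\lambda_j}\,|j\rangle|j\rangle$, with all $\lambda_j>0$,
and apply the channel to $n$ cells. The outputs are permutation invariant and, by
(iii), compatible. Hence they equal $\E[\chi^{\otimes n}]$.

Let $\chi_m$ be the marginal of $\chi$ on the particle of mass $m$ and its reference.
For two cells, let $S$ swap both these particles and their references. The input has
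$S=1$ and the Kraus operators commute with $S$. Therefore
$1=\langle S\rangle=\E\tr\chi_m^2$. Almost surely every $\chi_m$ is pure, and so
$\chi=\bigotimes_m\chi_m$.

Let $r$ and $r_0$ be the reference marginals of $\chi_m$ and of $\omega$. The
references are untouched, so $\E\,r=r_0$ and $\E\,[r\otimes r]=r_0\otimes r_0$. It
follows that $\E\tr(r-r_0)^2=0$. Thus $\chi_m$ purifies $r_0$, and its state vector
is $(V_m\otimes1)|\omega\rangle$ for an isometry $V_m$. Since $\omega$ has full
Schmidt rank, the output determines the channel. This proves \eqref{e:iso} for whole
cells. Any other list can be completed to whole cells with bystanders.
\end{proof}

\begin{corollary}\label{c:fric}
Under {\rm(ii)}, {\rm(iii)} and translation covariance, the essential supremum of a
particle's momentum density never exceeds its initial value. In particular, the mean
kinetic energy cannot relax to a finite value independent of the initial state.
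\end{corollary}

\begin{proof}
Let $f_\rho$ be the wave-number density of $\rho$, and $T_a$ the translation by $a$.
Plancherel's theorem gives
$\int da\,\langle\xi|T_a\rho T_a^\dagger|\xi\rangle=(2\pi)^3\int f_\rho|\hat\xi|^2dk$.
Covariance and \eqref{e:iso} then yield, for every $\xi$,
\[
\int f_{\Phi\rho}\,|\hat\xi|^2dk=\E\int f_\rho\,|\widehat{V^\dagger\xi}|^2dk
\le\|f_\rho\|_\infty\|\xi\|^2 .
\]
A bound on the mean energy puts half the probability in a fixed ball, and so bounds
$\|f_{\Phi\rho}\|_\infty$ from below. But $\|f_\rho\|_\infty$ can be arbitrarily small
for states of finite energy.
\end{proof}

Dissipative CSL\cite{SB} is designed to produce such relaxation. Gaida and
Nimmrichter noted that a many-particle version of it can correlate non-interacting
particles\cite{GN}. Corollary~\ref{c:fric} shows that no version satisfies (ii) and
(iii) exactly.

\emph{All four requirements} fix the form of the noise. For a function $\phi$ on
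$\R^3$ write $\langle\phi,\Delta\rangle=\int\phi\,d\Delta$. Every $\Delta$ has zero
total mass, so we may set $\phi(0)=0$. A random field is infinitely divisible if all
its finite-dimensional distributions are. By the L\'evy--Khintchine theorem for
processes\cite{Ros}, these are exactly the fields with
$\E\,e^{i\langle\phi,\Delta\rangle}=e^{-\Gamma(\Delta)}$, where
\begin{equation}\label{e:LK}
\Gamma(\Delta)=\tfrac12\Sigma(\Delta)-i\langle b,\Delta\rangle
+\int\nu(d\phi)\Big[1-e^{i\langle\phi,\Delta\rangle}
+i\langle\phi\,1_{|\phi|\le1},\Delta\rangle\Big].
\end{equation}
Here $\Sigma$ is a non-negative quadratic form and $b$ is a real function. The jump
measure $\nu$ is a measure on functions with $\int\min\{1,\phi(x)^2\}\,d\nu<\infty$
for every $x$.

\begin{theorem}\label{t:class}
A modification is admissible if and only if, for every list of masses,
\begin{equation}\label{e:main}
\langle X|\Phi_t\rho|Y\rangle=e^{-t\Gamma(\Delta_{XY})}\langle X|\rho|Y\rangle ,
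\end{equation}
with a single function $\Gamma$ of the form \eqref{e:LK} that is invariant under
translations and rotations and satisfies $\Gamma(m\delta_x-m\delta_y)\to0$ as
$y\to x$ for every mass $m$.
\end{theorem}

\begin{proof}
We prove necessity in four steps.

\emph{1. There are no position shifts.} For one particle and a Weyl operator $W$,
covariance implies that $W^\dagger\Phi_t^*(W)$ commutes with all Weyl operators. It is
therefore a scalar, and we can write
\[
\Phi_t^*(e^{ik\cdot x})=s_m(k)\,e^{ik\cdot x},\qquad \Phi_t^*(T_a)=h_m(a)\,T_a .
\]
Evaluation in a Gaussian state shows that $h_m$ is continuous, and that both
eigenvalues tend to $1$ as $m\to0$ or $t\to0$. By (iii) the same equations hold for
each particle of a larger system.

Apply (iv) to a pair with a Gaussian centre-of-mass state. As $\epsilon\to0$, the
initial expectations of $e^{ik\cdot x_1}$ and $e^{ik\cdot x_2}$ have the same non-zero
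limit. The difference of their final expectations tends to zero, because the pair
stays pointlike. Hence $s_m=s_{m'}$, and letting $m'\to0$ gives $s_m=1$.

\emph{2. The channel multiplies by a continuous kernel.} Let $K_j$ be Kraus operators
of $\Phi_t$. If $U$ is unitary and $\Phi_t^*(U)=cU$, expanding the commutators gives
\begin{equation}\label{e:comm}
\sum_j[U,K_j]^\dagger[U,K_j]=2-2\re c .
\end{equation}
With $U=e^{ik\cdot x_n}$, this shows that the $K_j$ commute with all positions. They
are thus multiplication operators, and $K(X)=(K_j(X))_j$ is almost everywhere a unit
vector in $\ell^2$. Next let $U$ translate particle $n$ by $a$, and call the
translated configuration $X'$. Then \eqref{e:comm} reads
\[
\|K(X')-K(X)\|^2=2-2\re h_{m_n}(a)\quad\text{for almost every }X .
\]
Small translations therefore change $K$ little in the essential supremum norm. Its
mollifications converge uniformly, so $K$ has a continuous version. Thus $\Phi_t$
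multiplies $\langle X|\rho|Y\rangle$ by the continuous positive definite kernel
$C(X;Y)=\sum_jK_j(X)\overline{K_j(Y)}$, with $C(X;X)=1$.

\emph{3. The kernel depends only on $\Delta_{XY}$.} By continuity, the requirements
become pointwise identities. By (ii), $K$ is symmetric in the coordinates of equal
masses. Such coordinates may therefore be permuted in $X$ and in $Y$
\emph{separately}. By (iii) and (iv), respectively,
\[
C(X,z;Y,z)=C(X;Y),\qquad C_{m,m'}(x,x,X;y,y,Y)=C_{m+m'}(x,X;y,Y).
\]
Take two pairs of configurations with the same $\Delta$, possibly for different mass
lists. Use the second identity to split all particles into units of one common mass.
In each pair, reorder $Y$ so that as many units as possible coincide with their
partners in $X$, and remove these by the first identity. What remains lists the
positive part of $\Delta$ in $X$ and its negative part in $Y$, and the order is
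irrelevant. Hence $C(X;Y)=F_t(\Delta_{XY})$. The function $F_t$ is defined on the
additive group of finitely supported signed measures with zero total mass and
weights in $m_e\mathbb Q$.

\emph{4. $F_t$ is a characteristic functional.} Given $\Delta_1,\dots,\Delta_J$, add
one background distribution $\varrho$ that makes all $\varrho+\Delta_j$ positive. These
are the mass distributions of configurations $X_j$ of the same number of equal units.
So $F_t(\Delta_j-\Delta_l)=C(X_j;X_l)$ is a Gram matrix, and $F_t$ is positive
definite. The triangle and Cauchy--Schwarz inequalities for the Gram vectors show that
\begin{equation}\label{e:sub}
\sqrt{1-\re F_t}\ \text{ is subadditive},\qquad
|F_t(\Delta)-F_t(\Delta')|^2\le2-2\re F_t(\Delta-\Delta').
\end{equation}
Fix finitely many sites $z_j\neq0$ and write $\Delta=\sum_ja_j(\delta_{z_j}-\delta_0)$.
For a single term, $\re F_t=\re h_{|a_j|}(z_j)$, which tends to $1$ as $a_j\to0$ or
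$t\to0$. By \eqref{e:sub}, $F_t(\Delta)\to1$ as $t\to0$, and $F_t$ is uniformly
continuous in the $a_j$. It therefore extends to real $a_j$.

The theorems of Bochner and Kolmogorov now give a random field $\phi_t$ with
$F_t(\Delta)=\E\,e^{i\langle\phi_t,\Delta\rangle}$. Since $F_{t+t'}=F_tF_{t'}$, the
field $\phi_1$ is infinitely divisible and $F_t=e^{-t\Gamma}$, with $\Gamma$ as in
\eqref{e:LK}. Invariance follows from (i), and the limit $y\to x$ from the continuity
of $h_m$.

\emph{Sufficiency.} Let $\phi_t$ be the field with exponent $t\Gamma$. The random
variables $\exp[i\sum_nm_n\phi_t(x_n)]$ are unit vectors in $L^2$ of the probability
space, and they depend continuously on $X$. Their components in an orthonormal basis
of their closed span are Kraus operators for \eqref{e:main}. They are symmetric in
equal masses and commute with boosts. Together with the invariance of $\Gamma$, this
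gives (i) and (ii). A traced-out particle does not contribute to $\Delta$, which gives
(iii). Position distributions are unchanged and the kernel is continuous, so dominated
convergence gives (iv). It also gives the limits $t\to0$ and $m\to0$.
\end{proof}

Every admissible modification thus makes the same predictions as a classical
Newtonian potential $-\hbar\,\partial_t\phi_t$ that is white in time. This concerns
the density operator only. As CSL shows, it is compatible with an underlying collapse
of the wave function.

\emph{The rate for a single particle} has two useful representations. A rotation
exchanges $x$ and $y$, and $\Gamma(-\Delta)=\overline{\Gamma(\Delta)}$. So
$\Gamma(m\delta_x-m\delta_y)$ is a real function $\Gamma(m,d)$ of $d=|x-y|$. With
$u=\phi(x)-\phi(y)$ and $A(d)=\frac12\Sigma(\delta_x-\delta_y)$,
\begin{align}
\Gamma(m,d)&=A(d)\,m^2+\int(1-\cos mu)\,d\nu \label{e:mass}\\
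&=a_m d^2+\int(1-\sinc|k|d)\,\kappa_m(dk). \label{e:dist}
\end{align}
The first line follows from \eqref{e:LK}. Its two terms separately depend only on $d$,
since $A=\lim_{m\to\infty}\Gamma/m^2$. The second line is the known L\'evy--Khintchine
formula for the momentum kicks\cite{Hol,Vac}, whose characteristic function is
$e^{-t\Gamma(m,|x|)}$. Here $a_m\ge0$ and $\kappa_m$ is an isotropic measure.

Equation \eqref{e:mass} identifies the assumption behind the quadratic mass law:
\begin{equation}\label{e:wit}
4\Gamma(m,d)-\Gamma(2m,d)=2\int(1-\cos mu)^2\,d\nu .
\end{equation}
If the left side vanishes for all masses, then $\nu$-almost everywhere
$mu\in2\pi\mathbb Z$ for all masses, so $u=0$. \emph{The quadratic law therefore holds
at all distances if and only if there are no jumps.} In that case the drift $b$ drops
out because the rates $\Gamma(m,d)$ are real, and $\Gamma$ is a quadratic form.
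Polarization gives $\Gamma(\Delta)=-\frac12\iint A(|x-y|)\,\Delta(dx)\Delta(dy)$, and
\eqref{e:dist} turns this into
\[
m_e^2\,\Gamma(\Delta)=a_{m_e}\Big|\int x\,d\Delta\Big|^2
+\frac12\int\kappa_{m_e}(dk)\,|\tilde\Delta(k)|^2 .
\]
This is the family \eqref{e:NH} together with its unbounded limits.

\emph{Explicit models with jumps} are easy to construct. Call $\psi$ a \emph{mass law}
if
\[
\psi(m)=Am^2+\int(1-\cos mu)\,\Pi(du),\qquad A\ge0,\quad
\int\min\{1,u^2\}\,\Pi(du)<\infty ,
\]
for a symmetric measure $\Pi$. Examples are $|m|^\alpha$ with $0<\alpha\le2$, and $1-f$
for any real characteristic function $f$. For a bounded isotropic profile $g$ of
compact support, put
\begin{equation}\label{e:ex}
\Gamma(\Delta)=\int dz\;\psi\big((g*\Delta)(z)\big).
\end{equation}
This has the form \eqref{e:LK}, with jumps $u\,g(\cdot-z)$ of intensity $\Pi(du)\,dz$.
It is invariant, and the limit $y\to x$ holds by bounded convergence in measure. So it
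is admissible. The nonlinearity acts on the \emph{difference} of the two densities,
whereas in Ref.~\citen{PB} it acts on each density separately. This is why bystanders
drop out. A bounded $\psi$ is akin to the discrete hitting processes discussed
alongside CSL\cite{GPR}.

When $d$ exceeds the diameter of the support of $g$,
\begin{equation}\label{e:far}
\Gamma(m,d)=2\int dz\,\psi\big(m\,g(z)\big),
\end{equation}
so every power $m^\alpha$ with $0<\alpha\le2$ occurs. Parts of $\Delta$ separated by more
than this diameter contribute additively. Even a bounded $\psi$ therefore amplifies the
effect for extended bodies, unlike the global kicks considered and discarded in
Ref.~\citen{NH}.

\section{Extrapolating towards macroscopic superpositions}

\emph{An interference experiment} bounds the rate in some mass window. We can now say
what this implies for other masses in every admissible theory.

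We use two general properties of the rates. First, $\sqrt{\re\Gamma}$ is subadditive,
by \eqref{e:sub} with $t\to0$. Second, $\Gamma(m,d)/d^2$ is non-increasing in $d$. By
\eqref{e:dist} it suffices to check this for $(1-\sinc y)/y^2$. Its derivative has the
sign of $3\sin y/(2+\cos y)-y$, a function that vanishes at $0$ and has derivative
$-(1-\cos y)^2/(2+\cos y)^2\le0$.

\begin{theorem}\label{t:extra}
Fix $d>0$. The functions $m\mapsto\Gamma(m,d)$ of admissible modifications are exactly
the mass laws. Suppose that $\Gamma(m,d)\le\gamma$ for all masses in $[m_-,m_+]$, where
$m_-\ge m_e$ and $m_+-m_-\ge2m_e$.
\begin{itemize}
\item[\rm(a)] For every positive integer $n$, every mass $M\in[nm_-,nm_+]$ and every
$d'\ge d$,
\[
\Gamma(M,d')\le n^2(d'/d)^2\,\gamma .
\]
Equality can hold at $M=nm_+$.
\item[\rm(b)] The electron rate obeys $\Gamma(m_e,d)\le2\gamma$. The value
$(2-m_e/m_-)\,\gamma$ is attained by an admissible modification that meets the
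hypothesis.
\end{itemize}
\end{theorem}

\begin{proof}
Every rate is a mass law by \eqref{e:mass}. Conversely, let $g$ in \eqref{e:ex} be the
indicator of a ball of diameter less than $d$, and divide by twice its volume. Then
\eqref{e:far} gives $\Gamma(m,d)=\psi(m)$.

(a) Subadditivity gives $\Gamma(M,d)\le n^2\Gamma(M/n,d)$, and monotonicity supplies
the factor $(d'/d)^2$. Equality holds for
$\Gamma(\Delta)=\gamma\,|\int x\,d\Delta|^2/(m_+d)^2$.

(b) Let $m$ be the midpoint of the window. Average over the masses $m'=m-m_e,\,m,\,m+m_e$
with weights $\frac14,\frac12,\frac14$. The average of $1-\cos m'u$ is
\[
1-\tfrac12(1+\cos m_eu)\cos mu\;\ge\;\tfrac12(1-\cos m_eu),
\]
and the average of $m'^2$ is at least $m_e^2/2$. By \eqref{e:mass},
$\gamma\ge\frac12\Gamma(m_e,d)$. For the last claim take
\[
\psi(m)=\gamma\big[1-\cos(\pi m/m_e)\,\max\{0,1-|m|/m_-\}\big].
\]
This is a mass law, because the cosine and the triangle function are both
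characteristic functions. It equals $\gamma$ on the window and $(2-m_e/m_-)\gamma$ at
$m_e$.
\end{proof}

Part (a) gives $\mu$ a meaning that holds for the whole class. With $m=m_+$ in
\eqref{e:mu}, a point mass $M=nm_+$ has a coherence time of at least
$10^\mu(m_e/M)^2$ seconds at the tested separation. The same argument applies to
extended bodies. If $\Delta$ is a sum of $n$ translated or rotated copies of a tested
$\Delta_0$, then $\re\Gamma(\Delta)\le n^2\re\Gamma(\Delta_0)$.

Part (b) shows that the reading of $10^\mu$ seconds as an electron coherence
time\cite{AH,NH} does not follow from the requirements. The guaranteed time is
$1/(2\gamma)$, up to a relative correction of order $m_e/m_-$. As an illustration,
insert the published values\cite{Ped} $\tau_e=2.84\times10^{15}$\,s and $m=172$\,kDa
into \eqref{e:mu}. This gives $1/\gamma\approx30$\,ms. Idealized as a point-particle
bound across the mass window, it guarantees an electron about $15$\,ms, seventeen
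orders of magnitude less than $\tau_e$.

\emph{Spontaneous heating} leaves much less freedom. Let
$D_m=\lim_{d\to0}\Gamma(m,d)/d^2$. By \eqref{e:dist}, the mean square momentum of a
particle grows at the rate $6\hbar^2D_m$, so its heating power is $P_m=3\hbar^2D_m/m$.
Let $\mathcal W(\Delta)$ be the infimum of $\sum_ja_j|x_j-y_j|$ over all ways of writing
$\Delta=\sum_ja_j(\delta_{x_j}-\delta_{y_j})$ with $a_j>0$. This is the transport
(Wasserstein) distance between the two mass distributions.

\begin{theorem}\label{t:heat}
Suppose that an admissible modification has finite heating power for every mass. Then
$P_m=\eta\,m$ with a constant $\eta$. There is an admissible modification without
jumps, with rate $Q$ and the same heating, such that for all $\Delta$
\[
\re\Gamma(\Delta)\;\le\;Q(\Delta)\;\le\;\frac{\eta}{3\hbar^2}\,\mathcal W(\Delta)^2 .
\]
The constant is optimal.
\end{theorem}

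\begin{proof}
Take collinear points $x_-,x_0,x_+$ with spacing $d$, and put
$\theta_\pm=m[\phi(x_\pm)-\phi(x_0)]$ and $w_\pm=1-e^{i\theta_\pm}$. Since
$\re w_\pm\ge0$, the parallelogram law gives
\[
\sum_\pm(1-\cos\theta_\pm)^2\le|w_++w_-|^2
=4\sum_\pm(1-\cos\theta_\pm)-2\,[1-\cos(\theta_+-\theta_-)] .
\]
Integrate over $\nu$. The two terms on the left have equal integrals by \eqref{e:wit}.
Also $A(2d)\le4A(d)$, because $\sqrt\Sigma$ is a seminorm. Hence
\begin{equation}\label{e:key}
\int(1-\cos mu)^2\,d\nu\le4\Gamma(m,d)-\Gamma(m,2d).
\end{equation}
Since $D_m$ is finite, the right side is $o(d^2)$ as $d\to0$.

The function $n^2(1-\cos\theta)-(1-\cos n\theta)$ is a polynomial in $\cos\theta$ and is
$O(\theta^4)$. Its modulus is therefore at most a constant times $(1-\cos\theta)^2$. By
\eqref{e:mass} and \eqref{e:key}, $n^2\Gamma(m,d)-\Gamma(nm,d)=o(d^2)$. Thus
$D_{nm}=n^2D_m$. All masses are commensurate, so $D_m=Dm^2$ and $\eta=3\hbar^2D$.

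Define $Q(\Delta)=\frac12\Sigma(\Delta)+\frac12\int\langle\phi,\Delta\rangle^2d\nu$. From
$1-\cos\theta\le\theta^2/2$ we get $\re\Gamma\le Q$. Together with Fatou's lemma, this
gives $Q(\Delta)=\lim_{\epsilon\to0}\epsilon^{-2}\re\Gamma(\epsilon\Delta)$, so $Q$ is
invariant. Monotonicity in $d$ gives $\Gamma(m,d)\le Dm^2d^2$ for every mass, and hence
\[
\Gamma(m,d)\le Q(m\delta_x-m\delta_y)\le Dm^2d^2 .
\]
So $Q$ is a finite quadratic form, is admissible by Theorem~\ref{t:class}, and has the
same heating. The triangle inequality for $\sqrt Q$ yields $Q\le D\,\mathcal W^2$. For
$\Gamma(\Delta)=D|\int x\,d\Delta|^2$, both inequalities are equalities for every
translation of a body.
\end{proof}

For admissible modifications, this is a sharp many-body form of the statement that
collapse causes diffusion\cite{DFB}. It also excludes several models. A one-particle
rate $\lambda(m)[1-e^{-d^2/4r^2}]$ with fixed $r$ has finite heating, so it is
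admissible only if $\lambda\propto m^2$. The mass-proportional GRW rate and the
non-quadratic power laws of Ref.~\citen{PB} therefore have \emph{no} admissible
many-particle extension.

Finite heating does not restore the quadratic law at large separations. In
\eqref{e:ex} take a smooth $g$ and $\psi(m)=\lambda(1-e^{-m^2/m_*^2})$. The heating is
finite because $\psi\le\lambda m^2/m_*^2$. Yet as $m_*\to0$, the rate \eqref{e:far}
tends to one constant, uniformly for $m\ge m_e$. Such models can be constrained by
heating measurements, which $\mu$ disregards by design.

\emph{Uncorrelated atoms} can probe a whole range of the mass law at once. For the
family \eqref{e:NH}, this is the collective dephasing analysed by Schrinski and
co-workers\cite{S17,S20}. The classification extends it to every admissible theory.

Prepare $N$ atoms of mass $m$, each in the balanced superposition of two pointlike wave
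packets a distance $d$ apart. Let $|j\rangle$ be the symmetric state with $j$ atoms in
the first packet. The operators $E_n=\sum_j|j\rangle\langle j+n|$ give the harmonics of
a single measurement, that of the canonical relative phase.

\begin{corollary}\label{c:atoms}
For every admissible modification and $1\le n\le N$,
\[
\langle E_n\rangle_t=\beta_n\,e^{-t\Gamma(nm,d)},\qquad \beta_n\ge1-\frac{n^2}{N+1},
\]
where $\beta_n$ does not depend on the modification.
\end{corollary}

\begin{proof}
The initial state is $\sum_j\sqrt{p_j}\,|j\rangle$ with $p_j=2^{-N}\binom Nj$. By
Theorem~\ref{t:class}, each coherence $|j+n\rangle\langle j|$ decays at the rate
$\Gamma(nm,d)$. So $\beta_n=\sum_j\sqrt{p_jp_{j+n}}$. The distance in
$\ell^2(\mathbb Z)$ between $\sqrt p$ and its shift by $n$ is $\sqrt{2-2\beta_n}$, which
gives $1-\beta_n\le n^2(1-\beta_1)$. Put $q_l=2^{-N-1}\binom{N+1}{l}$ and
$Z_l=2l/(N+1)-1$. Then $p_{l-1}=q_l(1+Z_l)$ and $p_l=q_l(1-Z_l)$, so
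\[
\beta_1=\sum_lq_l\sqrt{1-Z_l^2}\ge1-\sum_lq_lZ_l^2=1-\frac1{N+1}.\qedhere
\]
\end{proof}

An ideal, phase-stable interferometer with $N$ unentangled atoms thus reproduces the
fringe decay of single particles of every mass $nm$ up to $m\sqrt{N/2}$, with at least
half the contrast.

\section{Perspectives}

How much does a superposition experiment establish on grounds of symmetry and
consistency alone? Within the requirements of Box~1, it tests random potentials with
L\'evy statistics. The published point-particle macroscopicities keep their meaning as
guarantees for heavier objects. They fix an electron coherence time of $10^\mu$ seconds
if one also assumes that the noise has no jumps, an assumption that
equation~\eqref{e:wit} makes testable. Experiments at different masses are therefore
complementary, and it is worth reporting the bound on $\Gamma(m,d)$ alongside $\mu$.

The results are limited by their hypotheses. Theorems~\ref{t:class}--\ref{t:heat} assume
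Markovian dynamics and the exact form of scale invariance. With memory or position
shifts, Theorem~\ref{t:noise} and Corollary~\ref{c:fric} still apply, and the examples
above remain counterexamples to uniqueness, but we have no explicit formula like
\eqref{e:LK}. Models that give up exchange symmetry or the bystander condition lie
outside the classification. Any translation covariant model in which friction relaxes
the energy must be of this kind.

\end{document}
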